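\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\title{\textbf{A short proof of well-posedness in weighted Sobolev spaces for the higher dimensional Benjamin-Ono equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ria\~no's theorem that the higher dimensional Benjamin-Ono equation is locally well-posed in $H^s(\R^d)\cap L^2(|x|^{2r}dx)$ for $r\le s$ and $r<d/2+2$, and for $r<d/2+3$ when the data have mean zero. The mass of the solution at distance $R$ is estimated by Duhamel's formula with a frequency cutoff proportional to $R$. One argument covers all dimensions and decay rates, without commutators or weighted energy estimates. A finite difference computation shows that both thresholds are sharp.
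\end{abstract}

\section{Introduction}

We consider real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{HBO}\tag{HBO}
\begin{cases}
\partial_t u-\mathcal{R}_1\Delta u+u\partial_{x_1}u=0,\qquad x\in\R^d,\ t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $d\ge2$ and $\mathcal{R}_1$ is the Riesz transform with symbol $-i\xi_1/|\xi|$. The same equation on the line is the Benjamin-Ono equation, and in the plane it arises as a model for waves in boundary-layer shear flows \cite{PS}.

Local well-posedness (LWP) in a space $X$ will mean that there is a unique solution in $C([0,T];X)$ and that it depends continuously on $u_0\in X$. Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} proved LWP in $H^s(\R^d)$ for $s>s_d$, where
\[
s_2=5/3,\qquad s_d=(d+1)/2\quad\text{for } d\ge3 .
\]
These solutions conserve the $L^2$-norm. Their spatial decay is measured in the spaces
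\[
Z_{s,r}(\R^d)=H^s(\R^d)\cap L^2(|x|^{2r}dx),\qquad
\dot Z_{s,r}(\R^d)=\{f\in Z_{s,r}(\R^d):\widehat f(0)=0\}.
\]
If $r>d/2$, then $\widehat f$ is continuous. For smaller $r$ we read $\widehat f(0)=0$ as $\widehat f(\xi)\to0$ when $\xi\to0$ outside a null set.

For the Benjamin-Ono equation, the decay rates that persist were determined by I\'orio \cite{Iorio} and by Fonseca and Ponce \cite{FP}. Our purpose is to give a simple proof of the counterpart for \eqref{HBO}, which is due to Ria\~no \cite[Theorem 1.1]{R} and is stated there for $d=2,3$.

\begin{theorem}\label{main}
Let $d\ge2$, $s>s_d$ and $0\le r\le s$.
\begin{itemize}
\item[(i)] If $r<d/2+2$, then \eqref{HBO} is locally well-posed in $Z_{s,r}(\R^d)$.
\item[(ii)] If $r<d/2+3$, then \eqref{HBO} is locally well-posed in $\dot Z_{s,r}(\R^d)$.
\end{itemize}
In both cases the time of existence depends only on $\|u_0\|_{H^s}$.
\end{theorem}

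The proof in \cite{R} consists of weighted energy estimates for $u$ and its derivatives, carried out over successive ranges of $r$ in each dimension. It needs a higher order commutator estimate for Riesz transforms, $A_2$ bounds, and weighted estimates for $|\nabla|^{-1}u$. Cunha and Ria\~no \cite{CR} later treated a larger class of equations in all dimensions by inserting a weighted bound for the linear group into Duhamel's formula. That method is the closest to ours, but it loses a derivative: for $r\ge1$ it requires $s\ge r+1$. For the dispersion generalized Benjamin-Ono equation on the line, the sharp relation between decay and regularity was reached recently in \cite{FRR,FLMPRR}, by weighted energy estimates and pseudo-differential calculus.

The upper bounds on $r$ cannot be raised. The next statement contains the unique continuation principles \cite[Theorems 1.2--1.4]{R}, and we include a short proof of it as well.

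\begin{theorem}\label{sharp}
Let $d\ge2$, $s>s_d$, and let $u\in C([0,T];Z_{s,1}(\R^d))$ solve \eqref{HBO}. Let $t_1,t_2\in[0,T]$ be distinct.
\begin{itemize}
\item[(i)] If $|x|^{d/2+2}u(t_j)\in L^2$ for $j=1,2$, then $\widehat{u_0}(0)=0$.
\item[(ii)] If $|x|^{d/2+3}u(t_j)\in L^2$ for $j=1,2$, then
\begin{equation}\label{moment}
\int x_1u(x,t_1)\,dx+\frac{t_2-t_1}{4}\,\|u_0\|_{L^2}^2=0 .
\end{equation}
Hence $u\equiv0$ if this decay holds at a third time, or if $\int x_1u(x,t_j)\,dx=0$ for $j=1$ or $j=2$.
\end{itemize}
\end{theorem}

Theorem \ref{main} rests on one inequality for the tails
\[
\T_R(f)=\|f\|_{L^2(|x|>R)},\qquad R>0 .
\]

\begin{prop}\label{key}
Let $s>s_d$ and $0<r<d/2+3$. Let $u\in C([0,T];H^s(\R^d))$ solve \eqref{HBO}, with
\[
\|\langle x\rangle^ru_0\|_{L^2}+\sup_{t\in[0,T]}\|u(t)\|_{H^s}\le B,
\]
and assume that $\widehat{u_0}(0)=0$ if $r\ge d/2+2$. There are constants $\gamma=\gamma(d,r)>r$ and $C=C(d,r,T,B)$ such that, for all $R>0$ and $t\in[0,T]$,
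\begin{equation}\label{keyineq}
\T_{4R}(u(t))\le \T_R(u_0)+\T_{R/(8T)}(\widehat u(t))+C\langle R\rangle^{-\gamma}
+C\int_0^t\|u(\tau)\|_{W^{1,\infty}}\T_R(u(\tau))\,d\tau .
\end{equation}
\end{prop}

The reason behind \eqref{keyineq} is that waves of frequency $\xi$ have speed at most $2|\xi|$. Those with $|\xi|\lesssim R/T$ cannot travel a distance $R$ in time $T$, apart from an algebraically small error caused by the singularity of the symbol at $\xi=0$. The remaining waves are bounded by their total mass, which the $H^s$-norm of $u$ already controls. The nonlinearity is therefore never estimated in a Sobolev space, and no derivative is lost. Integrating \eqref{keyineq} in $R$ and applying Gronwall's lemma gives the theorem.

\begin{remarks}
(i) The only results we quote are the unweighted theory of \cite{HLRRW}, which is also the starting point of \cite{R}, and the Strichartz estimate from \cite{HLRRW}. No lemma of \cite{R} is used, and we do not reprove the other results of that paper.

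(ii) Approximate finite speed of propagation for frequency localized waves is a standard tool. Spatial decay has been derived from Duhamel's formula and cutoffs to exterior regions before, for instance by Tao \cite{Tao}. That the tail of a kernel limits the decay of solutions is familiar from the Navier-Stokes equations \cite{BV}. What we add is the use of these ideas in \eqref{keyineq}, with the frequency cutoff tied to the radius.

(iii) The proof of Theorem \ref{sharp} follows \cite{Iorio,FP,R} in isolating the singular part of $\widehat u$ at the origin. We detect it by a finite difference along one line, which avoids fractional derivatives.
\end{remarks}

Section \ref{prelim} contains two linear estimates and recalls the $H^s$ theory. Proposition \ref{key} and Theorem \ref{main} are proved in Section \ref{secmain}, and Theorem \ref{sharp} in Section \ref{secsharp}. The appendix verifies a standard unweighted bound.

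\section{Notation and preliminary estimates}\label{prelim}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $d,s,r,T$ but never on $R$ or $t$. The linear group $S(t)=e^{t\mathcal{R}_1\Delta}$ has symbol $e^{it\omega}$, where
\[
\omega(\xi)=\xi_1|\xi|,\qquad |\nabla\omega(\xi)|\le2|\xi| .
\]
Fix $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1$, $\phi=1$ on $|x|\le1$ and $\phi=0$ on $|x|\ge2$. Put $\phi_R=\phi(\cdot/R)$ and $\psi=\phi-\phi(2\,\cdot)$. Given $T>0$, let $P_R$ be the Fourier multiplier with symbol $\phi(8T\xi/R)$, and let $K_{t,R}$ be the convolution kernel of $S(t)P_R$.

\begin{lemma}\label{kernel}
For $t\in[0,T]$, $|x|\ge R\ge1$ and $|\alpha|\le1$,
\[
|\partial^\alpha K_{t,R}(x)|\lesssim|x|^{-d-2-|\alpha|}.
\]
\end{lemma}

\begin{proof}
Set $\rho=R/(8T)$ and $n=d+2+|\alpha|$. Since $K_{0,R}(x)=\rho^d\phi^\vee(\rho x)$ and $\phi^\vee$ is a Schwartz function, $|\partial^\alpha K_{0,R}(x)|\lesssim\rho^{-2}|x|^{-n}\lesssim|x|^{-n}$. It is thus enough to prove the same bound for $\partial_t\partial^\alpha K_{t,R}$.

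For $\xi\ne0$ we have $\phi(\xi/\rho)=\sum_\lambda\psi(\xi/\lambda)$, where $\lambda$ runs over $\rho,\rho/2,\rho/4,\dots$. Substituting $\xi=\lambda\eta$ in each term gives
\[
\partial_t\partial^\alpha K_{t,R}(x)=\frac{i}{(2\pi)^d}\sum_\lambda\lambda^{n}\int e^{i\lambda|x|\Phi(\eta)}(i\eta)^\alpha\omega(\eta)\psi(\eta)\,d\eta,
\qquad
\Phi(\eta)=\frac{x}{|x|}\cdot\eta+\frac{t\lambda}{|x|}\,\omega(\eta).
\]
Here $t\lambda/|x|\le1/8$. On the annulus $1/2\le|\eta|\le2$, which contains the support of $\psi$, it follows that $|\nabla\Phi|\ge1/2$ and that each derivative of $\Phi$ is uniformly bounded. Integrating by parts $n+1$ times, or not at all, we obtain
\[
|\partial_t\partial^\alpha K_{t,R}(x)|\lesssim\sum_\lambda\lambda^n\min\{1,(\lambda|x|)^{-n-1}\}\lesssim|x|^{-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{tails}
Let $t\in[0,T]$ and $R\ge1$.
\begin{itemize}
\item[(a)] Let $0<r<d/2+3$. There is $\gamma=\gamma(d,r)\in(r,d/2+3]$ such that
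\[
\T_{4R}\big(S(t)P_Rf\big)\le\T_R(f)+CR^{-\gamma}\|\langle x\rangle^rf\|_{L^2}
\]
for all $f\in L^2(\langle x\rangle^{2r}dx)$, provided that $\int f=0$ if $r\ge d/2+2$.
\item[(b)] For all $v\in L^2\cap W^{1,\infty}$,
\[
\T_{4R}\big(S(t)P_R\,\partial_{x_1}(v^2)\big)\lesssim\|v\|_{W^{1,\infty}}\T_R(v)+R^{-d/2-3}\|v\|_{L^2}^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K_{t,R}$, and split $f$ and $v^2$ according to $1=(1-\phi_R)+\phi_R$. The operator $S(t)P_R$ is a contraction on $L^2$, and
\[
\|(1-\phi_R)f\|_{L^2}\le\T_R(f),\qquad
\big\|\partial_{x_1}\big((1-\phi_R)v^2\big)\big\|_{L^2}\lesssim\|v\|_{W^{1,\infty}}\T_R(v).
\]
This accounts for the first term in each estimate.

For the parts containing $\phi_R$, let $|x|>4R$. If $|y|\le2R$, the segment from $x$ to $x-y$ stays at distance at least $|x|/2\ge R$ from the origin, so Lemma \ref{kernel} applies along it. Note also that $\T_{4R}(|x|^{-d-k})=c_kR^{-d/2-k}$ for $k>0$. Part (b) now follows from
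\[
|(\partial_{x_1}K)*(\phi_Rv^2)(x)|\lesssim|x|^{-d-3}\|v\|_{L^2}^2 .
\]

In (a), suppose first that $r<d/2+2$. Choose $r<\gamma<\min\{r+2,d/2+2\}$ and put $\delta=d/2+2-\gamma>0$. Then $r+\delta>d/2$, so the Cauchy-Schwarz inequality gives
\[
|K*(\phi_Rf)(x)|\lesssim|x|^{-d-2}R^{\delta}\|\langle y\rangle^{-\delta}f\|_{L^1}\lesssim|x|^{-d-2}R^\delta\|\langle y\rangle^rf\|_{L^2},
\]
which yields the factor $R^{-d/2-2+\delta}=R^{-\gamma}$. If $r\ge d/2+2$, we use $\int f=0$ to write
\[
K*(\phi_Rf)(x)=\int\big(K(x-y)-K(x)\big)\phi_R(y)f(y)\,dy-K(x)\int(1-\phi_R(y))f(y)\,dy .
\]
Both terms are $\lesssim R^{-1}|x|^{-d-2}\||y|f\|_{L^1}$, and $\||y|f\|_{L^1}\lesssim\|\langle y\rangle^rf\|_{L^2}$. This proves (a) with $\gamma=d/2+3$.
\end{proof}

\subsection{The local theory in Sobolev spaces}

\begin{theorem}[{\cite[Theorem 1.3]{HLRRW}}]\label{Hs}
Let $s>s_d$. For each bounded subset of $H^s(\R^d)$ there is $T>0$ such that, for $u_0$ in that set, \eqref{HBO} has a unique solution
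$u\in C([0,T];H^s)\cap L^1([0,T];W^{1,\infty})$. The map $u_0\mapsto u$ is continuous into $C([0,T];H^s)$.
\end{theorem}

Since $s>d/2$, the space $H^s$ is an algebra, and any solution $u\in C([0,T];H^s)$ satisfies in $L^2$ the integral equation
\begin{equation}\label{duhamel}
u(t)=S(t)u_0-\frac12\int_0^tS(t-\tau)\,\partial_{x_1}(u^2)(\tau)\,d\tau .
\end{equation}
It also obeys the bound
\begin{equation}\label{lip}
\int_0^T\|u(t)\|_{W^{1,\infty}}\,dt\lesssim A+A^2,\qquad A=\sup_{t\in[0,T]}\|u(t)\|_{H^s}.
\end{equation}
A bound of this kind underlies Theorem \ref{Hs}. As it is not part of the statement, we derive it in the appendix.

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Proposition \ref{key}]
If $R<1$, the left side of \eqref{keyineq} is at most $B$ and there is nothing to prove. If $R\ge1$, Plancherel's theorem gives
\[
\T_{4R}(u(t))\le\|(1-P_R)u(t)\|_{L^2}+\T_{4R}(P_Ru(t))\le\T_{R/(8T)}(\widehat u(t))+\T_{4R}(P_Ru(t)).
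\]
To bound the last term, apply $P_R$ to \eqref{duhamel}. Use Lemma \ref{tails}(a) for the linear part and Lemma \ref{tails}(b) under the integral.
\end{proof}

We turn to the theorem. Uniqueness and the case $r=0$ are given by Theorem \ref{Hs} and \eqref{lip}. Moreover, \eqref{duhamel} implies
\begin{equation}\label{mean}
|\widehat u(\xi,t)-e^{it\omega(\xi)}\widehat{u_0}(\xi)|\le\tfrac12\,t\,|\xi|\,\|u_0\|_{L^2}^2,
\end{equation}
so the condition $\widehat u(0,t)=0$ is preserved by the flow. It remains to prove persistence and continuity in $L^2(|x|^{2r}dx)$ for $r>0$. Let $u_0$ be as in (i) or (ii), let $u$ be the solution from Theorem \ref{Hs}, and let $B$ and $\gamma$ be as in Proposition \ref{key}. In this section constants may also depend on $B$.

\subsection{Persistence}

For $\varepsilon,N>0$ consider the bounded nondecreasing function
\[
m(R)=\min\{R^r,\ \varepsilon R^{r+1},\ N\},\qquad R\ge0 .
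\]
It satisfies $m(cR)\le\max\{1,c^{r+1}\}\,m(R)$ for $c>0$. We also write $m$ for the radial function $m(|\cdot|)$ on $\R^d$. Let $\mu$ be the measure on $(0,\infty)$ with $\mu((0,R))=m(R)^2$. By Fubini's theorem,
\[
\int_0^\infty\T_{cR}(f)^2\,d\mu(R)=\int m(|x|/c)^2|f(x)|^2\,dx\sim\|mf\|_{L^2}^2,
\]
with constants depending only on $c$ and $r$. Put $h(x)=\langle x\rangle^{-d/2-\gamma}$, so that $\langle R\rangle^{-\gamma}\sim\T_R(h)$. Taking the $L^2(\mu)$-norm of \eqref{keyineq} and using Minkowski's inequality, we find
\[
\|mu(t)\|_{L^2}\lesssim\|mu_0\|_{L^2}+\|m\widehat u(t)\|_{L^2}+\|mh\|_{L^2}+\int_0^t\|u(\tau)\|_{W^{1,\infty}}\|mu(\tau)\|_{L^2}\,d\tau,
\]
uniformly in $\varepsilon$ and $N$. Because $m$ is bounded, the left side is finite and continuous in $t$. We apply Gronwall's lemma together with \eqref{lip}, and then let $N\to\infty$. With $m_\varepsilon(x)=|x|^r\min\{1,\varepsilon|x|\}$, the result is
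\begin{equation}\label{weighted}
\sup_{t\in[0,T]}\|m_\varepsilon u(t)\|_{L^2}\lesssim\|m_\varepsilon u_0\|_{L^2}+\sup_{t\in[0,T]}\|m_\varepsilon\widehat u(t)\|_{L^2}+\|m_\varepsilon h\|_{L^2}.
\end{equation}
The right side is finite, since $m_\varepsilon\le|x|^r$, $r\le s$ and $r<\gamma$. As
\begin{equation}\label{split}
|x|^r\le\varepsilon^{-r}+m_\varepsilon(x),
\end{equation}
we conclude that $u\in L^\infty([0,T];Z_{s,r})$.

\subsection{Continuity in time and continuous dependence}

Let $u_{0,n}\to u_0$ in $Z_{s,r}$, or in $\dot Z_{s,r}$ in case (ii). Let $u_n$ be the corresponding solutions, and set $u_\infty=u$. By Theorem \ref{Hs}, $u_n\to u$ in $C([0,T];H^s)$. Hence \eqref{weighted} holds for all $u_n$ with the same constant. Furthermore, the functions $h$, $u_n(0)$ and $\widehat{u_n}(t)$, for $n\le\infty$ and $t\in[0,T]$, form a compact subset of $L^2(|x|^{2r}dx)$.

On that space, multiplication by $\min\{1,\varepsilon|x|\}$ is a contraction which tends strongly to zero as $\varepsilon\to0$. It therefore tends to zero uniformly on compact sets, and \eqref{weighted} gives
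\[
\kappa(\varepsilon):=\sup_{n\le\infty}\ \sup_{t\in[0,T]}\|m_\varepsilon u_n(t)\|_{L^2}\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
By \eqref{split}, for all $n\le\infty$ and $t,t'\in[0,T]$,
\[
\big\||x|^r(u_n(t)-u(t'))\big\|_{L^2}\le\varepsilon^{-r}\|u_n(t)-u(t')\|_{L^2}+2\kappa(\varepsilon).
\]
The choice $n=\infty$ shows that $u\in C([0,T];Z_{s,r})$. The choice $t'=t$ shows that $u_n\to u$ in that space. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Let $k=2$ in case (i) and $k=3$ in case (ii). For $F:\R\to\mathbb{C}$ and $\sigma>0$, define
\[
\Lambda_\sigma F=\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}F((j-1)\sigma).
\]
This difference annihilates polynomials of degree at most $k$. Its only negative node is $-\sigma$, so
\begin{equation}\label{detect}
\Lambda_\sigma\big(z^{k-1}|z|\big)=\Lambda_\sigma\big(z^{k-1}|z|-z^k\big)=-2(-\sigma)^k .
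\end{equation}
On the other hand, suppose that $\langle x\rangle^{d/2+k}f\in L^2$ and $F(z)=\widehat f(ze_1)$. For any $L>0$, the Cauchy-Schwarz inequality on $|x|>L$ gives
\[
|\Lambda_\sigma F|\le\int\min\{2,\sigma|x|\}^{k+1}|f|\,dx\le(\sigma L)^{k+1}\|f\|_{L^1}+C\sigma^k\,\T_L\big(|x|^{d/2+k}f\big).
\]
Since $L$ is arbitrary,
\begin{equation}\label{small}
\Lambda_\sigma F=o(\sigma^k)\qquad\text{as }\sigma\to0 .
\end{equation}

Set $f=u(t_1)$, $t=t_2-t_1$ (of either sign) and $M=\|u_0\|_{L^2}^2$. Define
\[
F_j(z)=\widehat u(ze_1,t_j),\qquad G_\tau(z)=\widehat{u^2}(ze_1,t_1+\tau).
\]
Duhamel's formula from time $t_1$ reads
\[
F_2(z)=e^{itz|z|}F_1(z)-\frac{iz}{2}\int_0^te^{i(t-\tau)z|z|}G_\tau(z)\,d\tau .
\]
Because $\langle x\rangle f\in L^1$, we have $F_1(z)=\int f-iz\int x_1f+o(|z|)$. Because $\langle x\rangle^2u^2\in C([0,T];L^1)$, the function $\int_0^tG_\tau\,d\tau$ is of class $C^2$, and $G_\tau(z)=M+O(|z|)$ uniformly in $\tau$. Expanding the exponentials to first order, we get
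\[
F_2(z)-F_1(z)=it\Big(\int f\Big)z|z|+\Big(t\int x_1f+\frac{t^2}{4}M\Big)z^2|z|+p(z)+o(|z|^3),
\]
where $p$ is a polynomial of degree at most three.

Apply $\Lambda_\sigma$ with $k=2$. By \eqref{detect} and \eqref{small}, $\int f=0$, and \eqref{mean} then gives (i). Under the hypothesis of (ii), the term in $z|z|$ is therefore absent, and applying $\Lambda_\sigma$ with $k=3$ gives \eqref{moment}.

Finally, if $M\neq0$, then \eqref{moment} determines $t_2$ from $t_1$, which excludes a third time. It also forces $\int x_1u(x,t_1)\,dx\ne0$, and the roles of $t_1$ and $t_2$ can be exchanged. \qed

\section{Appendix}

We prove \eqref{lip} by the short-time argument of Koch and Tzvetkov \cite{KT}. The Strichartz estimate \cite[Theorem 1.1]{HLRRW} states that, for $2\le q<\infty$,
\[
\|S(t)f\|_{L^p_tL^q_x}\lesssim\|f\|_{\dot H^{d/2-d/q-2/p}},
\]
provided that $2/p+2/q\le1$ if $d\ge3$, and $12/p+10/q\le5$ if $d=2$. Since $s>s_d$, we can fix $p>2$ with $s>d/2+1-1/p$, taking $p=3$ if $d=2$. The pair $(p,q)$ is then admissible for large $q$.

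For $\lambda=2,4,8,\dots$, let $Q_\lambda$ be the multiplier with symbol $\psi(\xi/\lambda)$. On an interval $I\subset[0,T]$ of length at most $1/\lambda$, Duhamel's formula and the inequalities of Bernstein and Strichartz give
\[
\|Q_\lambda u\|_{L^p_IL^\infty_x}\lesssim\lambda^{d/2-2/p}\sup_{t\in I}\big(\|Q_\lambda u\|_{L^2}+|I|\,\lambda\|Q_\lambda(u^2)\|_{L^2}\big)\lesssim\lambda^{d/2-2/p-s}(A+A^2).
\]
Adding $p$-th powers over $O(\lambda)$ such intervals, we obtain
\[
\|Q_\lambda u\|_{L^p([0,T];W^{1,\infty})}\lesssim\lambda^{d/2+1-1/p-s}(A+A^2),
\]
which is summable in $\lambda$. The remaining low frequency part of $u$ is $O(A)$ in $W^{1,\infty}$ by Bernstein's inequality. This proves \eqref{lip}. \qed

\end{document}
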